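\documentclass[prd,aps,preprint,nofootinbib,12pt]{revtex4-1}
\usepackage{amsmath,amssymb,slashed,hyperref}
\newcommand{\Kb}{\overline{K}{}^0}
\newcommand{\Db}{\overline{D}{}^0}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\im}{\mathrm{Im}}
\newcommand{\GeV}{\,\mathrm{GeV}}

\begin{document}

\title{Kaon mixing and regeneration in the $CP$ asymmetry of
$D^0\to K_SK_S$ and of multi-body decays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The CP asymmetry that neutral kaons induce in $D^0\to K_SK_S$ was recently
estimated to be at most of order $10^{-6}$. We evaluate the responsible
$|\Delta S|=2$ amplitude, including long-distance terms, and lower this estimate
to $3\times10^{-8}$. We prove that the effect is absent at first order in the weak
interaction in any detector, even with regeneration, decoherence or CPT violation,
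and we bound it exactly at higher orders. For decays with any number of neutral
kaons we derive the necessary and sufficient condition for such a cancellation.
Equal $K^0$ and $\Kb$ spectra do not guarantee it.
\end{abstract}

\maketitle

\section{Introduction}

The decay $D^0\to K_SK_S$ is a promising probe of CP violation in charm, for two
reasons:
\begin{enumerate}
\item U-spin suppresses its CKM-leading amplitude~\cite{Savage}, which leaves a
branching ratio of only $(1.41\pm0.05)\times10^{-4}$~\cite{PDG}.
\item The CP violating amplitude does not share this suppression.
\end{enumerate}
Standard Model (SM) predictions for
\begin{equation}
a_{CP}=\frac{\Gamma(D^0\to K_SK_S)-\Gamma(\Db\to K_SK_S)}
{\Gamma(D^0\to K_SK_S)+\Gamma(\Db\to K_SK_S)}
\end{equation}
therefore range from the permille level~\cite{Fleischer} up to $1.1\%$~\cite{NS}.
The experimental average quoted in Ref.~\cite{GPS} is $(-0.17\pm0.62\pm0.18)\%$.

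The kaons can generate an asymmetry of their own. With one kaon in the final state
it is of order $10^{-3}$ and depends on the decay-time acceptance~\cite{GN}.
Regeneration in the detector adds a term of similar size~\cite{Ko,LHCb,BM}. If a
$K^0\Kb$ pair is produced and one kaon is reconstructed, an asymmetry remains when
the two spectra differ~\cite{GLMPR}.

Grossman, Papiri and Schacht~\cite{GPS} studied $D^0\to K_SK_S$ for kaons that
propagate in vacuum. They showed that the kaon induced asymmetry $a^K_{CP}$ requires
the second order weak transitions $D^0\to\Kb\Kb$ or $K^0K^0$. A dimensional estimate
of these amplitudes led them to $|a^K_{CP}|\lesssim10^{-6}$. They also proposed that
the cancellation extends to modes with identical $K^0$ and $\Kb$ spectra.

We improve on that analysis in three ways:
\begin{itemize}
\item We evaluate the $|\Delta S|=2$ amplitude from its tree diagram, its
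pseudoscalar poles and its two-pion cut. Under the conditions of Ref.~\cite{GPS} we
obtain $|a^K_{CP}|\lesssim3\times10^{-8}$, or $8\times10^{-8}$ if all terms add with
the least favorable phases.
\item We derive an exact expression and an exact bound for $a^K_{CP}$ that assume
nothing about how the kaons propagate or how they are detected.
\item We determine which multi-body decays share the cancellation. We give an
example with identical spectra and an asymmetry of $1.5\times10^{-3}$.
\end{itemize}
The last two results involve no hadronic model. The first is an estimate, since part
of the amplitude can only be fixed by dimensional analysis. We keep the dependence
on that part explicit.

\section{Definitions and input parameters}

We write $\ket{K_{S,L}}=p\ket{K^0}\pm q\ket{\Kb}$ and
$\ket{K_{1,2}}=(\ket{K^0}\pm\ket{\Kb})/\sqrt2$, and define
\begin{equation}
\Delta m=m_L-m_S,\quad \Delta\Gamma=\Gamma_L-\Gamma_S,\quad
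\Gamma=\frac{\Gamma_S+\Gamma_L}{2},\quad \omega=i\Delta m+\frac{\Delta\Gamma}{2}.
\end{equation}
Where explicit kaon amplitudes are needed, we neglect $\epsilon'$ and choose phases
such that $p/q=(1+\epsilon)/(1-\epsilon)$. We use $|\epsilon|=2.23\times10^{-3}$,
$\arg\epsilon=43.5^\circ$ and $\Gamma_S=7.35\times10^{-15}\GeV$~\cite{PDG}. The
signal consists of two displaced $K\to\pi\pi$ decays. Prompt $K_S\pi\pi$ events and
radiative decays count as background.

The kaons from a spinless parent are in an $s$-wave, so their flavor state is
symmetric~\cite{Day,Lipkin}. A basis of such states is
\begin{equation}
\ket{0}=\frac{\ket{K^0\Kb}+\ket{\Kb K^0}}{\sqrt2},\qquad
\ket{\pm}=\frac{\ket{K^0K^0}\pm\ket{\Kb\Kb}}{\sqrt2}.
\end{equation}
In full generality, the states produced by $D^0$ and $\Db$ are
\begin{align}
\ket{\psi}&=A\big(\ket0+r\ket{\Kb\Kb}+s\ket{K^0K^0}\big)
=A\big(\ket0+c_+\ket+-c_-\ket-\big),\nonumber\\
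\ket{\bar\psi}&=\bar A\big(\ket0+\bar r\ket{K^0K^0}+\bar s\ket{\Kb\Kb}\big)
=\bar A\big(\ket0+\bar c_+\ket++\bar c_-\ket-\big),
\label{eq:states}
\end{align}
with $c_\pm=(r\pm s)/\sqrt2$ and $\bar c_\pm=(\bar r\pm\bar s)/\sqrt2$. Our $r$ and
$s$ are the $r_{\overline K\overline K}$ and $r_{KK}$ of Ref.~\cite{GPS}. Let $\M_0$
and $\M_2$ be the Feynman amplitudes for $D^0\to K^0\Kb$ and $D^0\to\Kb\Kb$.
Accounting for the identical particles,
\begin{equation}
r=\frac{\M_2}{\sqrt2\,\M_0},\qquad |\M_0|=2.24\times10^{-7}\GeV .
\label{eq:rdef}
\end{equation}
The value of $|\M_0|$ follows from
$\mathrm{BR}(K^0\Kb)=2\,\mathrm{BR}(K_SK_S)=2.82\times10^{-4}$. Using the measured
rate includes the U-spin suppression without having to model it.

For the $\Delta S=1$ interaction we use the leading order $U(3)$ chiral analysis of
Ref.~\cite{GST}. It has $F=92.4$~MeV,
$G_W=G_F|V_{ud}V_{us}|/\sqrt2=1.77\times10^{-6}\GeV^{-2}$, and an octet coupling
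$G_8=9.1\times10^{-6}\GeV^{-2}$. The operator $(\bar sd)_{V-A}(\bar uu)_{V-A}$ and
the QCD penguin have effective coefficients $G_Wx_1$ and $G_Wx_6$, fitted to
$K\to\pi\pi$ and $K_L\to\gamma\gamma$. We take the solution
\begin{equation}
x_1=-1.59,\qquad x_6=3.26,
\end{equation}
which belongs to an $\eta$--$\eta'$ mixing angle $\varphi=39.7^\circ$ in the quark
flavor basis. We also use $f_K=156$~MeV and $f_D=212$~MeV~\cite{PDG}.

\section{The size of the second order amplitudes}
\label{sec:size}

The decay $D^0\to\Kb\Kb$ changes the $(c,u,s,d)$ quark numbers by $(-1,+1,+2,-2)$.
QCD and QED conserve each of these numbers, so a local operator that mediates the
decay has at least six quark fields. The same is true for $D^0\to K^0K^0$. Thus
$r=s=0$ at first order in any four-fermion interaction, whether or not it comes
from the SM.\footnote{For a six-quark operator with coefficient $1/\Lambda^5$,
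dimensional analysis gives $\M_2\sim f_K^2f_Dm_D^3/\Lambda^5$, that is,
$|r|\sim10^{-10}\,(1~\mathrm{TeV}/\Lambda)^5$.}

In the SM, $r$ arises from one Cabibbo favored vertex and one $\Delta S=1$ vertex.
For $s$ the first vertex is doubly Cabibbo suppressed, so $|s/r|\sim0.05$~\cite{GPS}.
We now go through the contributions to $r$.

\subsection{The tree diagram}

The dominant diagram of Ref.~\cite{GPS} is $c\to s\bar d\,u^*$ followed by
$u^*\bar u\to s\bar d$, where $\bar u$ is the spectator. We evaluate it in
factorization. The charm vertex is
$(G_F/\sqrt2)V_{cs}^*V_{ud}\,a_2\,(\bar sd)_{V-A}(\bar uc)_{V-A}$, and the second
vertex has coefficient $G_Wx_1$. Each $(\bar sd)$ current creates a kaon and gives a
factor $f_Kp_i^\mu$.

Let $\ell$ be the momentum of the massless spectator. Since
$\bar v(\ell)\slashed\ell=0$, the remaining quark line is
\begin{equation}
\bar v(\ell)\,\slashed p_2(1-\gamma_5)\,
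\frac{\slashed p_2-\slashed\ell}{(p_2-\ell)^2}\,\slashed p_1(1-\gamma_5)\,u_c
=2\,\bar v(\ell)\,\slashed p_1(1-\gamma_5)\,u_c .
\end{equation}
The propagator cancels, so the shape of the $D$ wave function drops out. The matrix
element of the right-hand side has magnitude $2f_D\,p_1\cdot p_D=f_Dm_D^2$. Adding
the term with the kaons exchanged and using Eq.~(\ref{eq:rdef}), we find
\begin{equation}
|r_{\rm tree}|=\frac{G_FG_W|V_{cs}V_{ud}|\,f_K^2f_Dm_D^2}{|\M_0|}\,|a_2x_1|
=1.56\times10^{-6}\,|a_2x_1|\approx2.2\times10^{-6}.
\label{eq:tree}
\end{equation}
We took $|a_2|=0.9$. With $F_0^{D\pi}(m_K^2)\approx0.65$, this reproduces the fitted
color-suppressed amplitude $|C|=2.58\times10^{-6}\GeV$~\cite{CC}. Both effective
coefficients are larger than their short-distance values.

Ref.~\cite{GPS} estimates the same diagram as $G_Fm_D^2/0.2\approx2\times10^{-4}$.
The difference has a simple origin. The extra quark pair must form a meson, and
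therefore $G_F$ comes with $f_Kf_D\approx10^{-2}m_D^2$ in place of $m_D^2$.

\subsection{The pseudoscalar poles}

Since the tree diagram is so small, hadronic states between the two weak vertices
can compete with it. They are known to matter in $\Delta S=2$ hyperon
decays~\cite{HTV}. The closest poles come from $D^0\to\Kb P$ with
$P=\pi^0,\eta,\eta'$, followed by the weak transition $P\to\Kb$.

In the basis $(u\bar u,d\bar d,s\bar s)$ the transition vertex is
$2F^2m_K^2G_W\,(x_1,x_6,x_6)$, up to a common phase. This is Eq.~(35) of
Ref.~\cite{GST}, divided by $\sqrt2$ to pass from $K_L$ to $\Kb$. Its projections
onto the mass eigenstates are proportional to
\begin{equation}
x_\pi=\frac{x_1-x_6}{\sqrt2},\quad
x_\eta=\frac{x_1+x_6}{\sqrt2}\cos\varphi-x_6\sin\varphi,\quad
x_{\eta'}=\frac{x_1+x_6}{\sqrt2}\sin\varphi+x_6\cos\varphi .
\end{equation}
Either kaon can come from the transition, so
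\begin{equation}
\M_2^{\rm pole}=2\sum_P\theta_P\,\M(D^0\to\Kb P),\qquad
\theta_P=\frac{2F^2G_W\,x_P\,m_K^2}{m_K^2-m_P^2}.
\end{equation}
Each pole contributes $|r_P|=\sqrt2\,|\theta_P|R_{\Kb P}$, where
\begin{equation}
R_f=\left|\frac{\M(D^0\to f)}{\M_0}\right|
=\sqrt{\frac{\mathrm{BR}(f)}{\mathrm{BR}(K^0\Kb)}\,\frac{k_{K\overline K}}{k_f}}
\end{equation}
and $k_f$ is the decay momentum, with $k_{K\overline K}=0.789\GeV$.
Table~\ref{tab:poles} lists the results.

\begin{table}[t]
\begin{tabular}{lccccccc}
\hline\hline
$P$ & $\mathrm{BR}(\Kb P)$ & $k_f$ [GeV] & $R_{\Kb P}$ & $x_P$ & $10^7\theta_P$
& $10^6|r_P|$ & $10^6|r_P|$ at $x_6=0$\\ \hline
$\pi^0$ & $2.31\%$ & 0.860 & 8.7 & $-3.43$ & $-1.12$ & 1.37 & 0.45\\
$\eta$  & $0.96\%$ & 0.772 & 5.9 & $-1.17$ & $+1.67$ & 1.39 & 1.03\\
$\eta'$ & $1.77\%$ & 0.565 & 9.4 & $+3.26$ & $-0.36$ & 0.48 & 0.11\\ \hline
sum & & & & & & 3.2 & 1.6\\
\hline\hline
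\end{tabular}
\caption{Pole contributions to $r$. Branching ratios are from Ref.~\cite{CC}.}
\label{tab:poles}
\end{table}

The large penguin coefficient $x_6$ cancels among the poles at leading order. To see
this, let $\Delta=m_K^2-m_\pi^2$ and let $J$ be the $3\times3$ matrix with all
entries equal to one. The leading order inverse propagator at $p^2=m_K^2$ is
\begin{equation}
\mathcal D=\mathrm{diag}(\Delta,\Delta,-\Delta)-\tfrac13m_0^2\,J,
\end{equation}
where $m_0$ is the anomalous singlet mass. Because
$\mathcal D\,(0,1,-1)^T=\Delta\,(0,1,1)^T$, the coefficient of $x_6$ is proportional
to the amplitude for $D^0\to\Kb(d\bar d-s\bar s)$.

That final state consists of two members of the U-spin triplet in an $s$-wave, so it
has $U=0$ or $2$. The $D^0$ is a singlet and the Hamiltonian is a triplet. The
amplitude therefore vanishes in the U-spin limit. Ref.~\cite{GST} found the same
cancellation in $K_L\to\gamma\gamma$. Following its prescription, we drop $x_6$
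before inserting the physical masses. The triangle inequality then gives
\begin{equation}
|r_{\rm pole}|\le1.6\times10^{-6}.
\label{eq:pole}
\end{equation}
If we ignore the cancellation, the limit is $3.2\times10^{-6}$.

\subsection{The two-pion cut}

The chain $D^0\to\Kb\pi\pi$, $\pi\pi\to\Kb$ can proceed on shell. Unitarity fixes
its absorptive part. The factor $1/2$ of the cutting rule cancels against the two
choices of kaon, which leaves
\begin{equation}
\M_2^{\pi\pi}=i\sum\int d\Phi_2\;\M(D^0\to\Kb\pi\pi)\,\M^*(\Kb\to\pi\pi).
\end{equation}
The sum runs over the pion charges, and $m_{\pi\pi}=m_K$. The norms of the two
factors are fixed by decay rates:
\begin{align}
\sum\int d\Phi_2\,|\M(\Kb\to\pi\pi)|^2&=m_K\Gamma_S,\\
\sum\int d\Phi_2\,|\M(D^0\to\Kb\pi\pi)|^2&=\frac{\pi|\M_0|^2}{m_K}\,
\frac{d\mathrm{BR}(\Kb\pi\pi)/dm_{\pi\pi}}{\mathrm{BR}(K^0\Kb)}.
\end{align}
The Cauchy--Schwarz inequality gives
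\begin{equation}
|r_{\pi\pi}|^2\le\frac{\pi\Gamma_S}{2\,\mathrm{BR}(K^0\Kb)}\,
\frac{d\mathrm{BR}(\Kb\pi\pi)}{dm_{\pi\pi}}\bigg|_{m_K}.
\end{equation}
The branching ratio $\mathrm{BR}(\Kb\pi\pi)\approx7.5\%$~\cite{PDG} is spread over
$1.1\GeV$, and $m_K$ lies below the $\rho$ peak. We take $0.1\GeV^{-1}$ for the
spectrum. This is generous, since only its $s$-wave part contributes. We obtain
\begin{equation}
|r_{\pi\pi}|\lesssim2.0\times10^{-6}.
\label{eq:cut}
\end{equation}

\subsection{The remainder and the sum}

What is left includes heavier intermediate states, dispersive parts, off-shell and
U-spin corrections to the poles, and weak rescattering such as $K^-\pi^+\to\Kb\Kb$.
We cannot calculate these terms. Each is a Cabibbo favored amplitude with one
$\Delta S=1$ insertion. In chiral dimensional analysis~\cite{MG}, an insertion costs
the ratio of the weak and strong kinetic terms, $2G_8F^2=1.55\times10^{-7}$. This
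number already contains the $\Delta I=1/2$ enhancement.

We normalize to the largest $D^0$ decay into two pseudoscalars, for which
$R_{K^-\pi^+}=11.3$, and write
\begin{equation}
|r_{\rm rem}|=\xi\,\sqrt2\,(2G_8F^2)\,R_{K^-\pi^+}=2.5\times10^{-6}\,\xi .
\label{eq:rem}
\end{equation}
Our assumption is that $\xi$ is of order one. Two checks support it:
\begin{enumerate}
\item The terms in Eqs.~(\ref{eq:tree}), (\ref{eq:pole}) and (\ref{eq:cut}) all
correspond to $\xi<1$.
\item The $p$-wave amplitudes of $\Lambda\to p\pi^-$ and $\Sigma^+\to n\pi^+$ are
about $2\times10^{-6}$ and $4\times10^{-6}$~\cite{DGH}. Divided by
$g_{\pi NN}\approx13$, they equal about one and two times $2G_8F^2$.
\end{enumerate}

We denote the combined size of the four terms by $r_*$, so that $|r|\lesssim r_*$.
Their relative phases are unknown. Adding them in quadrature with $\xi=1$ gives
\begin{equation}
r_*\approx4.2\times10^{-6}.
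\label{eq:rstar}
\end{equation}
Adding them linearly, and ignoring the U-spin cancellation, gives
\begin{equation}
r_*\approx(7.4+2.5\,\xi)\times10^{-6}.
\label{eq:rlin}
\end{equation}
The tree and pole terms both contain the operator with coefficient $x_1$, so these
sums involve some double counting. This errs on the safe side.

Two weak phases enter $r$. The tree-level CKM factors give about $3\times10^{-4}$
relative to the CKM-leading part of $\M_0$~\cite{GPS}. The penguin part of the
$\Delta S=1$ interaction gives
$|\im(V_{td}V_{ts}^*/V_{ud}V_{us}^*)|\approx6\times10^{-4}$. This part includes the
top loop diagram of Ref.~\cite{GPS}. Allowing each term a phase of $10^{-3}$, we have
\begin{equation}
|r-\bar r|\lesssim2\times10^{-3}\,r_* .
\label{eq:phase}
\end{equation}

\section{The kaon induced asymmetry in an arbitrary detector}
\label{sec:exact}

Fix the momentum and the decay point of the $D$ meson. After production the kaons
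oscillate, scatter, decay and pass through the event selection. By the linearity of
quantum mechanics, the accepted rate is $\langle\psi|E|\psi\rangle$ for some positive
semidefinite operator $E$~\cite{Kraus}. The states in Eq.~(\ref{eq:states}) share one
spatial wave function, so $E$ acts on them as a $3\times3$ matrix.

We assume only that the same $E$ applies to $D^0$ and $\Db$. Any difference, for
example from flavor tagging, is the usual detection asymmetry. The matrix $E$ may
describe absorption, coherent or incoherent regeneration, decoherence, CPT
violation, and cuts that treat the two kaons differently. For
$N=\langle0|E|0\rangle>0$ we define
\begin{equation}
\zeta_\pm=\frac{\langle0|E|\pm\rangle}{N},\qquad
\kappa_\pm^2=\frac{\langle\pm|E|\pm\rangle}{N}.
\end{equation}
Positivity of $E$ implies $|\zeta_\pm|\le\kappa_\pm$.

The two accepted rates are $N|A|^2(1+\delta)$ and $N|\bar A|^2(1+\bar\delta)$, with
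\begin{equation}
\delta=2\,\re(c_+\zeta_+-c_-\zeta_-)+Q,\qquad
\bar\delta=2\,\re(\bar c_+\zeta_++\bar c_-\zeta_-)+\bar Q .
\end{equation}
Here $Q$ and $\bar Q$ are the squared lengths of $c_+\ket+-c_-\ket-$ and
$\bar c_+\ket++\bar c_-\ket-$ in the seminorm defined by $E/N$. The factor $N$
cancels in the asymmetry, and we obtain the exact relations
\begin{equation}
a_{CP}=\frac{a^D_{CP}+a^K_{CP}}{1+a^D_{CP}a^K_{CP}},\qquad
a^D_{CP}=\frac{|A|^2-|\bar A|^2}{|A|^2+|\bar A|^2},\qquad
a^K_{CP}=\frac{\delta-\bar\delta}{2+\delta+\bar\delta}.
\label{eq:exact}
\end{equation}

At first order in the weak interaction $c_\pm=\bar c_\pm=0$. Hence $a^K_{CP}=0$
{\em for every} $E$, and for any amount of CP violation in the charm decay. The two
mesons produce the same kaon state, and nothing that happens to this state later can
tell them apart.

To bound the higher orders, let $b$ be the larger of $|c_+|\kappa_++|c_-|\kappa_-$
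and $|\bar c_+|\kappa_++|\bar c_-|\kappa_-$, and suppose that $b<1$. The triangle
inequality gives $0\le Q,\bar Q\le b^2$ and $1+\delta,\,1+\bar\delta\ge(1-b)^2$.
Inserting these into Eq.~(\ref{eq:exact}), we find
\begin{equation}
|a^K_{CP}|\le\frac{|L|+b^2/2}{(1-b)^2},\qquad
L=\re\big[(c_+-\bar c_+)\,\zeta_+\big]-\re\big[(c_-+\bar c_-)\,\zeta_-\big].
\label{eq:bound}
\end{equation}
The same inequalities show that $a^K_{CP}=L+\mathcal O(b^2)$. For
$\kappa_\pm\lesssim1$ the correction is below $10^{-10}$. The whole experiment thus
enters through the two numbers $\zeta_\pm$. Following Ref.~\cite{GPS}, we call the
two terms of $L$ respectively $a^{K,D}_{CP}$ and $a^{K,\epsilon}_{CP}$.

Charm mixing does not affect this argument. At a fixed $D$ decay time it replaces
$\ket\psi$ and $\ket{\bar\psi}$ by linear combinations of the two. These have the
form of Eq.~(\ref{eq:states}) again, with time-dependent coefficients. At first order
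they are still proportional to $\ket0$. Any dependence of $N$ on the decay point is a
decay-time acceptance common to both flavors.

We now evaluate $\zeta_\pm$ for coherent propagation. Write the amplitudes for an
initial $K^0$ or $\Kb$ to decay to $\pi\pi$ at time $t$ as $u(1+z)$ and $u(1-z)$.
Then $z$ is the ratio of the amplitudes for an initial $K_2$ and an initial $K_1$.
The amplitudes of the three basis states are
\begin{equation}
\big(\ket0,\ \ket+,\ \ket-\big)\ \to\
\sqrt2\,u_1u_2\,\big(1-z_1z_2,\ 1+z_1z_2,\ z_1+z_2\big).
\end{equation}
Up to relative corrections of order $\langle|z|^2\rangle$, this gives
\begin{equation}
\zeta_+=1,\qquad \zeta_-=\langle z_1+z_2\rangle ,
\end{equation}
where the average is over accepted events. In vacuum and without cuts,
$\langle|z|^2\rangle\approx|\epsilon|^2\Gamma_S/\Gamma_L\approx3\times10^{-3}$.

\subsection{The weak phase term, $a^{K,D}_{CP}$}

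With $\zeta_+=1$, and using Eq.~(\ref{eq:phase}),
\begin{equation}
a^{K,D}_{CP}=\frac{\re(r-\bar r+s-\bar s)}{\sqrt2},\qquad
|a^{K,D}_{CP}|\lesssim1.5\times10^{-3}\,r_* .
\label{eq:aKD}
\end{equation}
At this order the term is independent of the detector.

Like Ref.~\cite{GPS}, Eq.~(\ref{eq:phase}) leaves out the CP violation in $\M_0$
itself. Including it multiplies $\bar r/r$ by $A/\bar A$, which differs from one by
at most about $1.1\%$ in the SM~\cite{NS}. This adds up to
$8\times10^{-3}\,r_*\approx3\times10^{-8}$. The extra term is a correction of
relative order $r$ to the charm CP violation that one sets out to measure.

\subsection{The oscillation and regeneration term, $a^{K,\epsilon}_{CP}$}

Matter adds the potentials $\chi$ and $\bar\chi$ to the $K^0$ and $\Kb$
energies~\cite{GLMPR}. Their difference gives a $K_2\to K_1$ matrix element
$(\chi-\bar\chi)/2$. A conversion at time $t'$ carries a factor $e^{-\omega t'}$
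relative to pure $K_S$ propagation. To first order in $\epsilon$ and
$\chi-\bar\chi$, for any distribution of material,
\begin{equation}
z(t)=\epsilon\,(e^{-\omega t}-1)
-\frac i2\int_0^tdt'\,[\chi(t')-\bar\chi(t')]\,e^{-\omega t'} .
\label{eq:z}
\end{equation}
With $\bar z=|\langle z_1+z_2\rangle|/2$, and neglecting the small weak phases, we
find
\begin{equation}
a^{K,\epsilon}_{CP}=-\sqrt2\,\re\big[(r-s)\langle z_1+z_2\rangle\big],\qquad
|a^{K,\epsilon}_{CP}|\le2\sqrt2\,|r-s|\,\bar z .
\label{eq:aKe}
\end{equation}
The bound is attained for a suitable strong phase. In vacuum and for $s=0$,
Eqs.~(\ref{eq:aKD}) and (\ref{eq:aKe}) reproduce the expressions of Ref.~\cite{GPS}.

If all decay times are accepted, the vacuum average has the closed form
\begin{equation}
\langle z\rangle=\int_0^\infty dt\,\Gamma_Se^{-\Gamma_St}z(t)
=\epsilon\,\frac{-\Delta\Gamma/2-i\Delta m}{\Gamma+i\Delta m}\approx\epsilon^* .
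\label{eq:zavg}
\end{equation}
The last step uses $\Gamma_L\ll\Gamma_S$ and
$\tan(\arg\epsilon)\approx2\Delta m/\Gamma_S$. Hence $\bar z=|\epsilon|$ in this
case. An acceptance restricted to $t\ll1/\Gamma_S$ reduces $\bar z$.

\subsection{The combined result}

Adding Eqs.~(\ref{eq:aKD}) and (\ref{eq:aKe}), with $|s/r|\approx0.05$, gives
\begin{equation}
|a^K_{CP}|\lesssim\Big(1.5+6.6\,\frac{\bar z}{|\epsilon|}\Big)\times10^{-3}\;r_* .
\end{equation}
The estimate of Ref.~\cite{GPS} refers to $\bar z=|\epsilon|$. For the same
conditions, Eq.~(\ref{eq:rstar}) leads to
\begin{equation}
|a^K_{CP}(D^0\to K_SK_S)|\lesssim3\times10^{-8}.
\label{eq:main}
\end{equation}
The linear sum of Eq.~(\ref{eq:rlin}) gives $(6+2\xi)\times10^{-8}$. To reach
$10^{-6}$ one would need $\xi\approx50$.

For a single kaon the asymmetry is $2\,\re\langle z\rangle$. The material
contribution to it is at most about $0.3\%$ at $e^+e^-$ flavor factories~\cite{Ko},
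and it is comparable to the vacuum term at LHCb~\cite{LHCb}. This suggests
$\bar z\lesssim2|\epsilon|$ in real detectors, for which Eq.~(\ref{eq:main}) becomes
$6\times10^{-8}$.

\section{The efficiency function in multi-body decays}
\label{sec:multi}

Consider a decay into $n$ neutral kaons and other particles, where every kaon is
reconstructed as $\pi\pi$ in vacuum. Let $\Phi$ denote the momenta. Let
$A_\sigma(\Phi)$ be the production amplitude, with $\sigma_i=+1$ if kaon $i$ is a
$K^0$ and $\sigma_i=-1$ if it is a $\Kb$.

To isolate the kaon effect we take the production to conserve CP. The conjugate
decay, in the mirrored configuration, then has amplitude $A_{-\sigma}$ up to an
overall phase. We allow any efficiency $f(\Phi,t_1,\dots,t_n)$ that is the same for
the two conjugate configurations.

Apart from the factor $\prod_iu_i$, the observed amplitude is
\begin{equation}
\sum_\sigma A_\sigma\prod_i(1+\sigma_iz_i)=B_0+\sum_iB_iz_i+\mathcal O(z^2),
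\qquad B_0=\sum_\sigma A_\sigma,\quad B_i=\sum_\sigma\sigma_iA_\sigma .
\label{eq:multi}
\end{equation}
The conjugate amplitude follows from $z_i\to-z_i$. To first order in $\epsilon$ we
therefore find
\begin{equation}
a^K_{CP}=2\,\re\sum_i\langle W_i\,z_i\rangle,\qquad
W_i(\Phi)=\frac{\sum'B_0^*B_i}{\sum'|B_0|^2},
\label{eq:W}
\end{equation}
where $\sum'$ runs over unobserved spins. The average has weight
$f\sum'|B_0|^2\prod_i|u_i|^2$. For $n=1$ this contains the known interference
effects of Refs.~\cite{GN,YWL,BM}. We draw three consequences.

First, {\em the asymmetry of order $\epsilon$ vanishes for every efficiency if and
only if $W_i(\Phi)=0$ for all $i$ and $\Phi$.} Sufficiency follows at once from
Eq.~(\ref{eq:W}). For necessity, concentrate $f$ at one point $\Phi$, with $t_i=t$
and $t_j\to0$ for $j\ne i$. By Eq.~(\ref{eq:z}) we need
$\re[W_i\,\epsilon\,(e^{-\omega t}-1)]=0$ for all $t$. The first two orders in $t$
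give $\re(W_i\epsilon\omega)=\re(W_i\epsilon\omega^2)=0$. Since $\omega$ is not
real, this forces $W_i=0$.

Second, if the kaons have a definite total strangeness $S$, then
$\sum_i\sigma_i=S$ in every term, and so $\sum_iW_i=S$. A cancellation for all
efficiencies is therefore possible only for $S=0$.

Third, $B_0$ and $B_i$ are, with a common normalization, the amplitudes for all
kaons to be $K_1$ and for kaon $i$ alone to be $K_2$. Let $\bar z$ now be the largest
modulus of the time average of any $z_i$ at fixed $\Phi$. The Cauchy--Schwarz
inequality, applied to the spin sum, the sum over $i$ and the average over $\Phi$,
gives
\begin{equation}
|a^K_{CP}|\le2\sqrt n\;\bar z\,
\sqrt{\frac{\Gamma(K_L\,K_S^{\,n-1}X)}{\Gamma(K_S^{\,n}X)}} .
\label{eq:data}
\end{equation}
Here $X$ stands for the other particles. Both rates are weighted with the kinematic
acceptance of the signal, and we identify $K_{1,2}$ with $K_{S,L}$ at this order.
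The bound contains only measurable quantities. For $D^0\to K_SK_S$ the ratio of rates
is $|r-s|^2$, and we recover Eq.~(\ref{eq:aKe}).

We now specialize to a $K^0\Kb$ pair. The left-hand side of Eq.~(\ref{eq:multi}) is
then exactly $B_0(1-z_1z_2)+B_1(z_1-z_2)$. Only the interference of these two terms
is odd under $z_i\to-z_i$. Thus $W_1=0$ removes the asymmetry to all orders in
$\epsilon$. Explicitly,
\begin{equation}
W_1=-W_2=\frac{\sum'\big[\,|A_{+-}|^2-|A_{-+}|^2
+2i\,\im(A_{-+}^*A_{+-})\big]}{\sum'|A_{+-}+A_{-+}|^2}.
\end{equation}
The real part measures the difference between the $K^0$ and $\Kb$ spectra, which is
the effect identified in Ref.~\cite{GLMPR}. The imaginary part is an interference
between the two flavor assignments. It appears because both kaons are reconstructed,
and equal spectra do not constrain it.

As an example, take a three-body decay of spinless particles in which the $s$-wave
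and the $p$-wave of the kaon pair differ in strong phase by $90^\circ$:
\begin{equation}
A_{+-}=1+i\cos\alpha,\qquad A_{-+}=1-i\cos\alpha .
\end{equation}
Here $\alpha$ is the helicity angle of kaon 1, and we label the kaons so that
$\cos\alpha>0$. The $K^0$ and $\Kb$ spectra agree at every point, but
$W_1=i\cos\alpha$.

Suppose that kaon 1 is accepted only at $t\ll1/\Gamma_S$, and kaon 2 at all times.
This idealizes a finite decay volume when kaon 1 is much faster. Then
$\langle z_1\rangle=0$, $\langle z_2\rangle=\epsilon^*$ and
$\langle\cos\alpha\rangle=1/2$, and Eq.~(\ref{eq:W}) gives
\begin{equation}
a^K_{CP}=-\im\,\epsilon=-1.5\times10^{-3}.
\end{equation}
The criterion of identical spectra proposed in Ref.~\cite{GPS} is therefore not
sufficient.

The specific mode suggested there,
$D^0\to K^{*0}\overline K{}^{*0}\to K_SK_S\pi^0\pi^0$, does satisfy our condition in
the narrow-width limit. The general amplitude for a spinless particle to decay into
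two vector mesons $a$ and $b$ is
\begin{equation}
\varepsilon_a^{*\mu}\varepsilon_b^{*\nu}\big(h_1g_{\mu\nu}+h_2\,p_{b\mu}p_{a\nu}
+h_3\,\epsilon_{\mu\nu\rho\lambda}\,p_a^\rho p_b^\lambda\big),
\end{equation}
with constants $h_i$. It is symmetric under $a\leftrightarrow b$. Charge conjugation
makes the two $K^*\to K\pi^0$ couplings equal up to a sign, and both enter each
flavor assignment once. Hence $A_{+-}=A_{-+}$ and $W_1=0$.

\section{Discussion and conclusions}

The measured asymmetry in $D^0\to K_SK_S$ needs no correction for kaon mixing or for
kaon interactions in the detector. At first order in the weak interaction this
statement is exact for any apparatus. It also holds in any extension of the SM in
which the decay is mediated by four-fermion operators. At higher orders the
correction obeys Eq.~(\ref{eq:bound}).

We estimate the correction to be at most about $3\times10^{-8}$, a factor of thirty
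below the previous result. The gain comes from the $|\Delta S|=2$ amplitude, whose
scale is set by decay constants and not by $m_D^2$. The number is not a rigorous
limit. It relies on factorization for the tree diagram, on leading order chiral
couplings for the poles, and on $\xi=\mathcal O(1)$ for the rest.

Multi-body decays are protected only if the interference terms $W_i$ of
Eq.~(\ref{eq:W}) vanish. When the kaon pair is produced in both even and odd waves,
as it can be in $K_SK_S\pi$ or $K_SK_S\pi\pi$ final states, this generally fails. The
kaon induced asymmetry can then reach $10^{-3}$. It can be computed from an amplitude
model with Eq.~(\ref{eq:W}), or bounded from the $K_SK_L$ rate with
Eq.~(\ref{eq:data}).

\begin{thebibliography}{99}
\bibitem{Savage} M.~J.~Savage, Phys.\ Lett.\ B {\bf 257}, 414 (1991).
\bibitem{PDG} S.~Navas et al.\ (Particle Data Group), Phys.\ Rev.\ D {\bf 110},
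030001 (2024).
\bibitem{Fleischer} R.~Fleischer, M.~L.~Piscopo, K.~K.~Vos and
B.~Y.~Zubaro\u{g}lu, arXiv:2607.11845.
\bibitem{NS} U.~Nierste and S.~Schacht, Phys.\ Rev.\ D {\bf 92}, 054036 (2015),
arXiv:1508.00074.
\bibitem{GPS} Y.~Grossman, G.~Papiri and S.~Schacht, arXiv:2605.00989.
\bibitem{GN} Y.~Grossman and Y.~Nir, JHEP {\bf 04}, 002 (2012), arXiv:1110.3790.
\bibitem{Ko} B.~R.~Ko et al., arXiv:1006.1938.
\bibitem{LHCb} R.~Aaij et al.\ (LHCb), JHEP {\bf 07}, 041 (2014), arXiv:1405.2797.
\bibitem{BM} M.~Bj{\o}rn and S.~Malde, arXiv:1904.01129.
\bibitem{GLMPR} Y.~Grossman, P.~Leo, A.~Martini, G.~Papiri and A.~Rostomyan,
arXiv:2509.07071.
\bibitem{Day} T.~B.~Day, Phys.\ Rev.\ {\bf 121}, 1204 (1961).
\bibitem{Lipkin} H.~J.~Lipkin, Phys.\ Rev.\ {\bf 176}, 1715 (1968).
\bibitem{GST} J.-M.~G\'erard, C.~Smith and S.~Trine, Nucl.\ Phys.\ B {\bf 730}, 1
(2005), arXiv:hep-ph/0508189.
\bibitem{CC} H.-Y.~Cheng and C.-W.~Chiang, arXiv:2401.06316.
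\bibitem{HTV} X.-G.~He, J.~Tandean and G.~Valencia, arXiv:2304.02559.
\bibitem{MG} A.~Manohar and H.~Georgi, Nucl.\ Phys.\ B {\bf 234}, 189 (1984).
\bibitem{DGH} J.~F.~Donoghue, E.~Golowich and B.~R.~Holstein, {\em Dynamics of the
Standard Model} (Cambridge University Press, 1992), Ch.~XII.
\bibitem{Kraus} K.~Kraus, {\em States, Effects, and Operations} (Springer, 1983).
\bibitem{YWL} F.-S.~Yu, D.~Wang and H.-n.~Li, Phys.\ Rev.\ Lett.\ {\bf 119}, 181802
(2017), arXiv:1707.09297.
\end{thebibliography}

\end{document}
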